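\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf A Randall-Sundrum brane-world with ten-dimensional supersymmetry}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

We show that the $Z_2$ symmetric Randall-Sundrum geometry is a limit of explicit type IIB solutions with globally defined ten-dimensional Killing spinors. The realization of Duff, Liu and Stelle is known to lose its supersymmetry on lifting to $D=10$. We keep its two throats and its D3-brane sources, but replace its transverse space, a doubled ball, by a K\"ahler quadric carrying smeared BPS 7-branes. The wall can be made arbitrarily thin, and the graviton propagator on it then tends to that of Randall and Sundrum. The construction extends to every regular Sasaki-Einstein 5-manifold. It needs 7-branes of both signs of tension, and we prove that this cannot be avoided: no K\"ahler transverse space allows a thin-wall limit with the 7-brane tension density bounded below. For the one-sided wall on $\CP^3$, positive tension forces the squared Planck mass to be at least twice the Randall-Sundrum value, and we give a solution that attains this bound.

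\section{Introduction}

This paper has two aims. The first is to obtain the Randall-Sundrum brane-world \cite{RS2} from type IIB solutions that are supersymmetric in ten dimensions, on the wall as well as away from it. The second is to determine what sources this requires.

In the Randall-Sundrum model two patches of AdS$_5$ meet on a brane of positive tension, which binds a four-dimensional graviton. Early no-go theorems \cite{KL,BC,MN} excluded large classes of smooth supergravity realizations. Duff, Liu and Stelle \cite{DLS} evaded them with a kinked domain wall supported by the breathing mode of the $S^5$ reduction \cite{Bremer}. Their wall preserves half of the $D=5$ supersymmetry. In $D=10$ it consists of two D3-brane throats glued along a five-sphere, so that the space transverse to the branes is the double of a flat six-ball.

The ten-dimensional picture later proved troublesome. Cveti\v{c} {\it et al.}~\cite{Tensions} found that the source has two parts. One is a shell of $2N$ negative tension D3-branes. The other is the curvature concentrated at the seam of the doubled ball, which they suggested might come from an averaged array of D7-branes. Lehners, Smyth and Stelle \cite{LSS} then showed that this second part breaks every supersymmetry, because the Killing spinors on the two sides cannot be joined continuously. They concluded that $Z_2$ symmetric type IIB brane-worlds with a curved internal space break supersymmetry in general. The only supersymmetric limit they found decompactifies the sphere and loses the exponential warp factor.

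A separate line of work starts from supersymmetric compactifications \cite{Verlinde,CPV,GKP}. Chan, Paul and Verlinde \cite{CPV} observed that stacks of D3-branes in an F-theory compactification give geometries of Randall-Sundrum type, including two-sided ones. There, however, the Planck brane is an entire compactification manifold whose metric is in general unknown, and anti-de Sitter space is reached only asymptotically. One approach thus has the Randall-Sundrum metric without $D=10$ supersymmetry, and the other has the supersymmetry without a thin wall.

Here we shall obtain both. We first construct supersymmetric solutions that coincide with the one of \cite{DLS} outside a wall of adjustable thickness, and then let the thickness go to zero. The geometrical problem is to fill almost all of a compact K\"ahler space with two flat balls, or with two Calabi-Yau cones. Packings by balls have been studied in algebraic geometry \cite{MP,Eckl,WN,Trusiani}, and we take from that work the device of gluing K\"ahler potentials by a regularized maximum. What we add is a symmetric solution in closed form, valid for cones as well as balls, with control of its thickness, its sources and its graviton propagator.

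We next turn to the sign of the 7-brane tension. When it is positive we find explicit lower bounds on the volume of the wall, one of which is sharp. Finally we prove a no-go theorem that assumes neither a symmetry nor a topology for the wall. It shows that the thin limit is out of reach whenever the tension density is bounded below.

As in \cite{DLS}, we work in classical supergravity with smeared sources, some of which have negative tension. We do not claim that the thin solutions are string vacua.

\section{Three-branes on K\"ahler spaces and their sources}

We set the three-forms to zero, hold the axion-dilaton $\tau$ constant, and take
\begin{equation}
d\hat s^2=Z^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+Z^{1/2}g_{mn}dx^mdx^n,\qquad
F=(1+*)\,dZ^{-1}\wedge d^4x .
\label{ansatz}
\end{equation}
Here $g$ is a K\"ahler metric on a three-fold $M$, with K\"ahler form $\omega$ and Ricci form $\rho$, and $Z=e^{-4A}$ is a positive function on $M$. This class of backgrounds is well known \cite{Kehagias,GP,GKP}. We go through its equations because we need them at the sources too.

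The Ricci tensor of (\ref{ansatz}) and the square of the five-form are
\begin{align}
\hat R_{\mu\nu}&=-e^{4A}\nabla^2A\,\eta_{\mu\nu},&
\tfrac1{96}F^2_{\mu\nu}&=-4e^{4A}(\partial A)^2\eta_{\mu\nu},\nonumber\\
\hat R_{mn}&=\Ric_{mn}+g_{mn}\nabla^2A-8\partial_mA\partial_nA,&
\tfrac1{96}F^2_{mn}&=4g_{mn}(\partial A)^2-8\partial_mA\partial_nA ,
\end{align}
where unhatted quantities refer to $g$. With $q=-\nabla^2Z$, we obtain
\begin{equation}
\hat R_{\mu\nu}-\tfrac1{96}F^2_{\mu\nu}=-\tfrac14qZ^{-3/2}\hat g_{\mu\nu},\qquad
\hat R_{mn}-\tfrac1{96}F^2_{mn}=\tfrac14qZ^{-3/2}\hat g_{mn}+\Ric_{mn}.
\label{einstein}
\end{equation}
The only source in $dF$ is likewise $q$ times the volume form of $M$.

In units with $8\pi G=1$, a $p$-brane of energy density $\sigma$ contributes $\sigma[\frac{p+1}{8}\hat g_{MN}-\Pi_{MN}]$ to the right-hand sides, where $\Pi$ projects onto its world-volume. The terms in $q$ are therefore those of BPS D3-branes with $\sigma=\frac12qZ^{-3/2}$. A 7-brane contributes only in its two normal directions. If it has tension $T$ and wraps a complex surface $D\subset M$, it contributes $T[D]$ to $\rho$, where $[D]$ is the delta-function two-form on $D$. Its volume is independent of $Z$, and complex surfaces are minimal, so its embedding equation is satisfied.

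The 7-branes compatible with constant $\tau$ are those whose monodromy is elliptic and fixes $\tau$ \cite{BHOR,BHS}. They do not source $\tau$. They produce a deficit angle $T$, together with an equal flux of the $U(1)$ connection $Q$ under which the fermions are charged. In classical supergravity $T$ is any real number, whereas string theory allows only certain discrete values \cite{Sen,DM}. We shall smear these branes, as is commonly done for flavour branes \cite{Benini}. For a family $D_a$ with tension density $2\pi\nu(a)$, the remaining Einstein equation and the Bianchi identity of $Q$ read
\begin{equation}
\rho=dQ=2\pi\int da\,\nu(a)\,[D_a].
\label{seven}
\end{equation}
We say that the 7-brane tension is positive if $\rho\ge0$. This holds in particular if $\nu\geq0$.

Now consider supersymmetry. The dilatino variation vanishes identically, and
\begin{equation}
\delta\psi_M=(\hat\nabla_M-\tfrac i2Q_M)\epsilon+\tfrac i2\,\hat\Gamma^n\partial_nA\,\Gamma^{0123}\,\hat\Gamma_M\epsilon .
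\end{equation}
Impose $i\Gamma^{0123}\epsilon=-\epsilon$. For $M=\mu$ the flux term cancels the spin connection term $\frac12\hat\Gamma_\mu\hat\Gamma^n\partial_nA$. For $M=m$ it cancels the term $-\frac12\hat\Gamma_m{}^n\partial_nA$ and leaves $(\nabla_m-\frac i2Q_m-\frac12\partial_mA)\epsilon$. We take $Q$ to be the connection that $g$ induces on the anticanonical bundle, so that $dQ=\rho$. The canonical spin$^c$ structure of a K\"ahler manifold has a global spinor $\chi$ with $(\nabla-\frac i2Q)\chi=0$. Hence
\begin{equation}
\epsilon=Z^{-1/8}\,\zeta\otimes\chi
\label{spinor}
\end{equation}
is a Killing spinor for every constant four-dimensional Weyl spinor $\zeta$. This gives four supercharges. Neither $q=0$ nor $\rho=0$ was used, so supersymmetry holds at the sources.

We shall need to know that a given $\rho$ has the form (\ref{seven}). Let $\xi$ be homogeneous coordinates on $\CP^k$, let $D_a$ be the hyperplane $a\cdot\xi=0$ with $|a|=1$, and let $da$ be the invariant probability measure. The kernel $\log t$, with $t=|a\cdot\xi|^2/|\xi|^2$, acts on harmonics of bidegree $(l,l)$, $l\ge1$, with eigenvalue
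\begin{equation}
k\int_0^1dt\,(1-t)^{k-1}P_l(t)\log t=(-1)^{l+1}\frac{k!\,(l-1)!}{(l+k)!}.
\end{equation}
Here $P_l\propto(1-t)^{1-k}\partial_t^l[t^l(1-t)^{l+k-1}]$ is the zonal polynomial with $P_l(1)=1$, and the integral follows from $l$ integrations by parts. The eigenvalues are non-zero and decay only as a power of $l$. Every smooth function $\Psi$ on $\CP^k$ is therefore, up to a constant, $\int da\,\nu_0(a)\log t$ for a smooth $\nu_0$ of zero mean. Since $i\partial\bar\partial\log|a\cdot\xi|^2=2\pi[D_a]$, it follows that for any constant $c$
\begin{equation}
i\partial\bar\partial\left(c\log|\xi|^2+\Psi\right)=2\pi\int da\,(c+\nu_0(a))\,[D_a].
\label{radon}
\end{equation}

The backgrounds of interest contain $n$ throats. Each is a copy of the region $r\le r_0$ of the cone $dr^2+r^2ds_X^2$ over a Sasaki-Einstein 5-manifold $X$. We call the rest of $M$ the wall $W$, and set
\begin{equation}
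Z=L^4/r^4\ \hbox{ in the throats},\qquad Z=L^4/r_0^4\ \hbox{ in }W.
\label{Z}
\end{equation}
Then $q$ consists of $N$ D3-branes at each apex and a shell of charge and tension $-N$ at each $r=r_0$. In the throats $Q$ is pure gauge. Putting $r=r_0e^{-|y|/L}$ and rescaling $x^\mu$, we find there
\begin{equation}
d\hat s^2=e^{-2|y|/L}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2+L^2ds_X^2 .
\label{RS}
\end{equation}
For $n=2$ and $X=S^5$ these are the two halves of the solution of \cite{DLS}, with the same D3-brane sources. A convenient measure of the wall is
\begin{equation}
w=\Vol(W)\big/\Vol(M\setminus W),
\end{equation}
with volumes taken in the metric $g$. The doubled ball has $w=0$, but it is not K\"ahler.

\section{The $Z_2$ symmetric brane-world on a quadric}

The doubled ball can be built from two copies of $\R^6$ glued by the inversion $x\to x/|x|^2$. We shall instead glue two copies of $\C^3$ by the holomorphic inversion $z\to z/(z\cdot z)$. The result, after adding a conic, is the quadric $u_+u_-=z\cdot z$ in $\CP^4$.

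It costs nothing to treat all regular Sasaki-Einstein spaces at once. These are $S^5$, $T^{1,1}$, $S^5/Z_3$, $T^{1,1}/Z_2$, and circle bundles over the del Pezzo surfaces of degrees one to six \cite{Sparks}. The Calabi-Yau cone $Y$ over $X$ is the total space of ${\cal L}^{-1}$ with its zero section contracted. Here ${\cal L}$ is an ample line bundle on a K\"ahler-Einstein surface $S$, and $-K_S=I{\cal L}$. One has $I=3$ for $S^5$, $I=2$ for $T^{1,1}$, and $I=1$ otherwise. Let $b(z)$ be the squared fibre norm of $z\in Y$, and let $\eta$ be the contact form of $X$. Then
\begin{equation}
r^2=b^\gamma,\qquad\gamma=I/3,\qquad
\omega_Y=\tfrac i2\partial\bar\partial r^2=\tfrac12d(r^2\eta).
\end{equation}
The holomorphic three-form $\Omega$ has weight $I$ under the fibre scaling $z\to\lambda z$.

In each case $2{\cal L}$ has no base points, so it has a section vanishing on a smooth curve. We regard this section as a function $f$ of weight two on $Y$, normalized by $\max|f|/b=1$. For $S^5$ we take $f=z\cdot z$, with $b=|z|^2$. Define
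\begin{equation}
M=\{(u_+,u_-,z)\in\C^2\times Y:\ u_+u_-=f(z)\}\big/\C^*,
\label{M}
\end{equation}
where the origin is removed and $\C^*$ acts with weight one on all three entries. Each chart $u_\pm=1$ is a copy of $Y$, with apex $p_\pm$. The two charts cover everything except the curve $\Sigma=\{u_+=u_-=f=0\}$. Along this curve $M$ is smooth, because $df\neq0$ there.

Write $a_\pm=|u_\pm|^2$ and $t_\pm=b/a_\pm$. The squared cone radius in the two charts is $s_\pm=t_\pm^\gamma$. Since $a_+a_-=|f|^2\le b^2$, we have
\begin{equation}
t_+t_-\ge1 ,
\end{equation}
and so the regions $t_+<1$ and $t_-<1$ are disjoint.

To put a metric on $M$, fix $0<\delta\le\frac12$, set $\kappa=\delta^2/8$, and introduce
\begin{equation}
\Phi_\pm=\gamma\log a_\pm+s_\pm-1,\qquad
\Phi_0=(\gamma-\kappa)\log b+\kappa\log(a_++a_-+b).
\end{equation}
All three shift by $\gamma\log|\lambda|^2$ under $\C^*$, so their complex Hessians descend to $M$. The potentials $\Phi_\pm$ give the cone metric in their respective charts. The potential $\Phi_0$ gives a K\"ahler metric away from $p_\pm$. Indeed $\log b$ is plurisubharmonic, while $a_++a_-+b$ is homogeneous and strictly plurisubharmonic for $z\ne0$, so that its logarithm is degenerate only along the $\C^*$ orbits. The differences
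\begin{equation}
\Delta_\pm=\Phi_\pm-\Phi_0=s_\pm-1-\log s_\pm-\kappa\log\left(1+t_+^{-1}+t_-^{-1}\right)
\end{equation}
are functions on $M$. Choose a smooth convex function $h$ with $h(x)=0$ for $x\le-\kappa/2$ and $h(x)=x$ for $x\ge\kappa/2$. Our K\"ahler form is
\begin{equation}
\omega=\tfrac i2\partial\bar\partial\Phi,\qquad
\Phi=\begin{cases}\Phi_0+h(\Delta_\pm)&\hbox{where }t_\pm<1,\\ \Phi_0&\hbox{elsewhere.}\end{cases}
\label{Phi}
\end{equation}

At $t_\pm=1$ we have $\Delta_\pm\le-\kappa\log2<-\kappa/2$. Thus $h(\Delta_\pm)$ vanishes near these surfaces, and $\Phi$ is smooth across them. In the region $t_\pm<1$,
\begin{equation}
i\partial\bar\partial\Phi=h'\,i\partial\bar\partial\Phi_\pm+(1-h')\,i\partial\bar\partial\Phi_0+h''\,i\partial\Delta_\pm\wedge\bar\partial\Delta_\pm ,
\end{equation}
which is positive because $0\le h'\le1$ and $h''\ge0$.

We next locate the throats. For $t_\pm\le1$ one has $1+t_+^{-1}+t_-^{-1}\le3/t_\pm$, and hence
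\begin{equation}
\Delta_\pm\ge s_\pm-1-(1-\kappa/\gamma)\log s_\pm-\kappa\log3 .
\end{equation}
The right-hand side decreases with $s_\pm$ up to $s_\pm=1-\kappa/\gamma$, and $\kappa/\gamma\le3\kappa<\delta$. At $s_\pm=1-\delta$ it is at least
\begin{equation}
\tfrac12\delta^2-3\kappa\log2-\kappa\log3=(4-\log24)\,\kappa>\kappa/2 .
\end{equation}
Therefore $\Phi=\Phi_\pm$ on a neighbourhood of $s_\pm\le1-\delta$. The space $M$ contains two exact cones with $r_0^2=1-\delta$, and we take $Z$ as in (\ref{Z}).

It remains to identify the 7-branes. The charts are related by $z\to z/f(z)$, under which $\Omega_-=-f^{-I}\Omega_+$. So $\tilde\Omega=u_+^I\Omega_+=-u_-^I\Omega_-$ is a nowhere vanishing three-form of weight $I$, and $\rho=i\partial\bar\partial\log(|\tilde\Omega|^2/\omega^3)$. Embed $M$ in some $\CP^k$ by the functions $\xi$ of a sufficiently large weight $m$; for the quadric, $m=1$. Then
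\begin{equation}
\Psi=\log\big(|\tilde\Omega|^2/\omega^3\big)-\tfrac Im\log|\xi|^2
\end{equation}
is a function on $M$, smooth away from $p_\pm$. Near $p_\pm$ it equals $\frac Im\log(|u_\pm^m|^2/|\xi|^2)$ plus a constant. It therefore extends smoothly to $\CP^k$. Restricting (\ref{radon}) to $M$ gives (\ref{seven}), with a smooth density $\nu$ of 7-branes on hyperplane sections. Their contributions cancel in the throats, and their total charge is independent of $\delta$. All the field equations are thus satisfied.

The volume of the wall follows from Stokes' theorem. Let $\omega_S=\frac i2\partial\bar\partial(\gamma\log b)$. This form is pulled back from $S$, so $\omega_S^3=0$. On $W$ we have $\omega-\omega_S=d\beta$, with $\beta=\frac i4(\bar\partial-\partial)(\Phi-\gamma\log b)$. On each boundary, where $s=1-\delta$, these forms restrict to $\beta=\frac12(s-1)\eta$, $\omega=\frac12s\,d\eta$ and $\omega_S=\frac12d\eta$. Hence
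\begin{equation}
\int_W\omega^3=\int_{\partial W}\beta\wedge(\omega^2+\omega\wedge\omega_S+\omega_S^2)=2(1-s^3)\Vol(X).
\end{equation}
The two throats together contribute $2s^3\Vol(X)$, so
\begin{equation}
w=(1-\delta)^{-3}-1 .
\label{w}
\end{equation}

A small volume does not by itself make a wall thin, so we also estimate its width. Consider the curves $(e^{-v/2}u_+,e^{v/2}u_-,z)$ with $v$ real. If $f(z)\ne0$, such a curve runs from one throat to the other. If $f(z)=0$, we join the curve with $u_-=0$ to the curve with $u_+=0$ at their common limit on $\Sigma$. Every point of $W$ lies on one of these paths.

Along a path $\Phi$ is convex in $v$, and the length element is $\frac12\sqrt{\Phi''}\,dv$. Across the wall $\Phi'$ rises from $-\gamma\delta$ to $\gamma\delta$, tending to zero at $\Sigma$ on a joined path. Each layer $1-\delta\le s_\pm\le1$ occupies a range $\Delta v\le2\delta/\gamma$. By the Cauchy-Schwarz inequality its width is at most $\frac12\sqrt{(2\delta/\gamma)(2\gamma\delta)}=\delta$. Between the layers $\Phi=\Phi_0$, and $\Phi''\le\kappa(t_+^{-1}+t_-^{-1})$ with $t_\pm\ge1$ and $t_\pm\propto e^{\pm v}$. This part has length at most
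\begin{equation}
\tfrac12\sqrt\kappa\int dv\,\big(t_+^{-1/2}+t_-^{-1/2}\big)\le2\sqrt\kappa<\delta .
\end{equation}
Ten-dimensional lengths in $W$ are larger by the factor $Z^{1/4}=L/r_0$. We have thus established the following.

\medskip\noindent
{\it For every regular Sasaki-Einstein $X$ and every $0<\delta\le\frac12$, equations (\ref{ansatz}), (\ref{Z}) and (\ref{Phi}) give a type IIB solution with smeared BPS D3-brane and 7-brane sources. It has the four global Killing spinors (\ref{spinor}), and it is invariant under the $Z_2$ map $u_+\leftrightarrow u_-$. It consists of the two halves $y>0$ and $y<0$ of the Randall-Sundrum geometry (\ref{RS}), joined by a wall. Every point of the wall lies on a path from one half to the other of proper length less than $3\delta L/\sqrt{1-\delta}$.}
\medskip

The limit $\delta\to0$ is taken at fixed $L$, so the exponential warp factor is untouched. Adding a constant to $Z$ changes none of the sources, and gives the same completion of the breathing-mode walls of \cite{DLS} away from the anti-de Sitter limit.

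There is no conflict with the calculation of \cite{LSS}, in which the sphere stays round through the wall and its orientation is reversed by an isometry. Our paths identify the two boundaries of $W$ by $z\to z\,|f|/f$. This map reverses the Reeb circles, and with them the orientation of $X$, as \cite{DLS} requires. However, it preserves $d\eta$. It is not an isometry, and it is undefined over $\Sigma$, where the circle shrinks to a point inside the wall. The five-dimensional slices pass through a change of geometry that the breathing-mode ansatz cannot describe.

\section{Gravity on the wall}

We now check that the thin wall binds gravity as it should. The argument applies to any solution with $n$ throats and warp factor (\ref{Z}). The four-dimensional Planck mass satisfies $M_4^2\propto\int_MZ$. The throats contribute $\frac12n\Vol(X)L^4r_0^2$, which is the Randall-Sundrum value. The wall contributes $\frac16n\Vol(X)L^4r_0^2\,w$. Thus
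\begin{equation}
M_4^2=M_{\rm RS}^2\,(1+w/3).
\label{planck}
\end{equation}

A transverse traceless graviton of spacelike momentum $p$ has a profile $\psi$ that obeys the scalar wave equation of the ten-dimensional metric \cite{BE}. With a source $J$, this reads
\begin{equation}
(-\nabla^2+p^2Z)\,\psi=J .
\end{equation}
Let $J$ be a unit source spread uniformly over all the boundaries $r=r_0$, and let $G=\int J\psi$ be the brane-to-brane propagator. Then
\begin{equation}
G^{-1}=\min\Big\{\int_M\big(|\nabla\psi|^2+p^2Z\psi^2\big):\ \int J\psi=1\Big\}.
\end{equation}

Dropping the integral over $W$ gives a lower bound. The remaining functional is convex and is lowered by averaging over $X$ and over the throats. Its minimizer is therefore radial, namely $\psi\propto r^{-2}K_2(pL^2/r)$ with $\psi(r_0)=1$. The minimum is $n\Vol(X)r_0^5\psi'(r_0)$. Extending this same function by $\psi=1$ in $W$ gives an upper bound. In terms of $x=pL^2/r_0$, which is $L$ times the proper momentum at the wall, we find
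\begin{equation}
\frac{xK_1(x)}{K_2(x)}\ \le\ \frac{1}{n\Vol(X)\,r_0^4\,G}\ \le\ \frac{xK_1(x)}{K_2(x)}+\frac{w\,x^2}{6}.
\label{prop}
\end{equation}

The left-hand side is the inverse brane-to-brane propagator of the Randall-Sundrum model \cite{GKR}. By (\ref{w}), the relative error is $O(\delta)$, uniformly on any bounded range of $x$. The limit $\delta\to0$ therefore reproduces the full spin-two exchange between such sources, including the Kaluza-Klein continuum. We have not stabilized the moduli, and (\ref{prop}) makes no statement about forces mediated by scalars.

\section{Walls with positive 7-brane tension}

Let us now require $\rho\ge0$ and ask how small $w$ can be. The simplest case is a single throat, capped by adding a copy of $S$ at the infinity of $Y$. For $X=S^5$ the capped space is $\CP^3$. Consider any K\"ahler metric on this space that agrees with the cone metric for $b\le b_0$. No symmetry is assumed outside that region.

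On $Y$ write $\omega^3=e^{-\Psi}\omega_Y^3$. Then $\rho=i\partial\bar\partial\Psi$, so $\Psi$ is plurisubharmonic, and it vanishes for $b\le b_0$. The form $\Omega$ has a pole of order $I+1$ at infinity, so $\Psi=(I+1)\log b+O(1)$ there. On each complex ray, $\Psi-(I+1)\log(b/b_0)$ is thus a bounded subharmonic function outside a disc, and it vanishes on the boundary circle. The maximum principle gives
\begin{equation}
\Psi\le(I+1)\log(b/b_0)\qquad(b\ge b_0),
\label{siciak}
\end{equation}
which is the bound familiar from Siciak's extremal function \cite{Klimek}. The cone volume grows as $b^I$. Therefore
\begin{equation}
w\ge\int_1^\infty\frac{I\,x^{I-1}dx}{x^{I+1}}=I,\qquad
M_4^2\ge\Big(1+\frac I3\Big)M_{\rm RS}^2 .
\label{onesided}
\end{equation}
For $S^5$ the squared Planck mass is at least doubled.

The bound is attained within Calabi's ansatz \cite{Calabi}, which excites only the breathing and squashing modes of \cite{Bremer}:
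\begin{equation}
g=\frac{ds^2}{4\Theta(s)}+\Theta(s)\,\eta^2+s\,g_S,\qquad\omega=\tfrac12d(s\eta),
\end{equation}
where $\Ric(g_S)=6g_S$. The holomorphic radius is given by $ds/d\log b=\gamma\Theta$, so that $e^{-\Psi}\propto s^2\Theta/b^I$. This yields
\begin{equation}
\rho=d(U\eta),\qquad U=3-(s^2\Theta)'/s^2 ,
\end{equation}
and $\rho\ge0$ precisely when $U$ is non-negative and non-decreasing. With $s_0=r_0^2$, take
\begin{equation}
\Theta=s\quad(s\le s_0),\qquad
\Theta=\frac{(I+1)s_0^3-s^3}{I\,s^2}\quad(s_0\le s\le s_1),
\end{equation}
where $s_1^3=(I+1)s_0^3$. The function $\Theta$ is continuous, and $U$ steps up from $0$ to $3+3/I$ at $s_0$. The source is a positive shell together with a positive distribution outside it. At $s_1$ we have $\Theta=0$ and $\Theta'=-1/\gamma$. Since the Reeb circle has period $2\pi\gamma$, it closes off smoothly. Finally $w=s_1^3/s_0^3-1=I$, so (\ref{onesided}) is sharp.

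The same reasoning applies to the two-sided space (\ref{M}). Suppose that $\rho\ge0$ and that the metric is a common multiple of the cone metric in the regions $t_\pm\le t_0<1$. Work in the chart $u_+=1$. Then $\Psi=0$ in the first throat, while $\Psi=I\log|f|^2$ in the second.

The ratio $\varrho=|f|/b$ is constant on each complex ray. The wall meets a ray with $\varrho\neq0$ in the annulus $1\le b/t_0\le(\varrho t_0)^{-2}$, and $\Psi=I\log(b/t_0)$ on both of its boundary circles. Hence $\Psi\le I\log(b/t_0)$ throughout the annulus. Integrating as before, we obtain
\begin{equation}
w\ge\tfrac12I\,\big\langle\log\varrho^{-2}\big\rangle ,
\end{equation}
where the average is over $S$.

For $S^5$ the average can be evaluated with unit complex Gaussians $z_i$. These satisfy $\langle e^{\alpha z\cdot z+{\rm c.c.}}\rangle=(1-4|\alpha|^2)^{-3/2}$, which gives $\langle|z\cdot z|^{2k}\rangle=(2k+1)!$. Dividing by $\langle|z|^{4k}\rangle=\frac12(2k+2)!$, we find $\langle\varrho^{2k}\rangle=1/(k+1)$. So $\varrho^2$ is uniform on $[0,1]$. Positive tension on the quadric therefore requires $w\ge\frac32$ and $M_4^2\ge\frac32M_{\rm RS}^2$. We do not know whether this bound is sharp.

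\section{A no-go theorem for thin walls}

One might hope to do better with another topology. For example, two flat balls in a flat six-torus give a two-sided solution with no 7-branes at all, a smeared version of the model of \cite{Verlinde}. We now show that no such choice brings $w$ arbitrarily close to zero. The throats will only be required to be approximately conical.

Let $X$ be a compact Sasakian 5-manifold, with one component for each throat, and let $C$ be the cone over $X$ truncated at $r=1$. Call a compact K\"ahler three-fold $M$ {\it $\alpha$-thin} if two conditions hold. First, $M$ contains a copy of $C$ on which its metric and K\"ahler form differ pointwise from those of the cone by at most $\alpha$. Secondly, $\Vol(M\setminus C)\le\alpha$. Besides the apexes, $M$ may have orbifold singularities outside $C$. The claim is as follows.

\medskip\noindent
{\it For every $X$ and every $\Lambda\ge0$ there is an $\alpha>0$ such that no $M$ with $\Ric\ge-\Lambda g$ is $\alpha$-thin.}
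\medskip

We use two standard results, both on small balls that avoid the apexes. The first is the Bishop-Gromov inequality, which also holds for orbifolds \cite{Borzellino}. It states that the volume of a ball of radius $s$, divided by that of the ball in the comparison space of constant curvature, is at most one and does not increase with $s$. We call this quotient the volume ratio. The second is Colding's theorem \cite{Colding,CC}. If the lower Ricci bounds of a sequence of manifolds tend to zero, and the volume ratios of balls of a fixed radius tend to one, then the balls converge to a Euclidean ball in the Gromov-Hausdorff sense. The finer structure of K\"ahler limits is studied in \cite{LS}, but we shall not need it.

Suppose the claim is false, and take $\alpha_j$-thin spaces $M_j$ with $\alpha_j\to0$. Let $d_j$ be the distance in $M_j$, truncated at $\frac12$. On $C\times C$ these functions are uniformly Lipschitz, so a subsequence converges uniformly to a pseudo-metric $d$. On the boundary $X=\{r=1\}$ we have $d\le d_X$, where $d_X$ is the Riemannian distance. Call two distinct points of $X$ {\it partners} if their $d$-distance is zero. We shall show that the curvature bound forces partners to be matched by an isometry, and that $d\omega=0$ forbids this.

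{\it (i) An integral identity.} Let $F_1,\dots,F_{6-2k}$ be functions on $X$ that are $\ell$-Lipschitz with respect to $d$, where $k=0$ or $1$. Then
\begin{equation}
\int_XF_1\,dF_2\wedge\dots\wedge dF_{6-2k}\wedge(d\eta)^k=0 .
\label{identity}
\end{equation}
To see this, define $F_i^{(j)}(x)=\inf_{z\in X}[F_i(z)+\ell\,d_j(x,z)]$ on $M_j$. These functions are $\ell$-Lipschitz, and on $C$ they converge uniformly to extensions of the $F_i$. Since $\omega_j$ is closed,
\begin{equation}
\int_{M_j}dF^{(j)}_1\wedge\dots\wedge dF^{(j)}_{6-2k}\wedge\omega_j^k=0 .
\end{equation}
The apexes give no boundary terms, because the spheres around them have vanishing area. The complement of $C$ contributes $O(\alpha_j)$. On $C$ we may pass to the limit, because Jacobian minors converge weakly under uniform convergence with bounded Lipschitz constants. (This is the continuity property of metric currents \cite{AK}.) Stokes' theorem on $C$ then gives (\ref{identity}).

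{\it (ii) Points with partners are dense.} Suppose that no point of some coordinate ball in $X$ has a partner. Collapsing the complement of this ball gives a map of degree one from $X$ to the unit sphere in $\R^6$. This map takes equal values on partners, so it is continuous for $d$. Each component $F$ is then the uniform limit, as $\ell\to\infty$, of the $d$-Lipschitz functions $\inf_z[F(z)+\ell\,d(\cdot,z)]$. Normalizing a good approximation, we obtain a $d$-Lipschitz map to the sphere, still of degree one. For its components, $\int_XF_1\,dF_2\wedge\dots\wedge dF_6$ is the volume of the unit six-ball. This contradicts (\ref{identity}) with $k=0$.

{\it (iii) A point has at most one partner.} For small $s$ and large $j$, the ball of radius $s$ about $x\in X$ in $M_j$ contains a half-ball in $C$ of radius $s-o(1)$ about $x$, and another about each partner of $x$. These half-balls are disjoint, and each contributes $\frac12-O(s)-o(1)$ to the volume ratio. Three of them would violate the Bishop-Gromov inequality.

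{\it (iv) There are no short cuts near a point with a partner.} We claim that if $x$ has a partner, then
\begin{equation}
d(z_1,z_2)/d_X(z_1,z_2)\to1\qquad\hbox{as }z_1,z_2\to x .
\label{noshort}
\end{equation}
Otherwise there are pairs tending to $x$, with $d_X$-separations $e_i\to0$ and $d$-separations at most $(1-c)e_i$ for some $c>0$. Choose $j(i)\to\infty$ so that $|d_{j(i)}-d|\le e_i/i$. Rescale $M_{j(i)}$ by $1/e_i$, and base it at $z_1$.

By the estimate in (iii), a ball of fixed small unscaled radius $s$ about any point tending to $x$ has volume ratio at least $1-O(s)-o(1)$. By monotonicity, so does every smaller concentric ball. Since $s$ is arbitrary, balls of any fixed rescaled radius have volume ratio tending to one. They contain no orbifold points, at which the ratio would be at most $\frac12$. Colding's theorem now shows that the rescaled spaces converge to $\R^6$.

Meanwhile the rescaled copies of $C$ converge to a closed half-space. Along a subsequence, their inclusions converge to a continuous map from this half-space into $\R^6$. The map preserves distances locally in the interior, since a short path between nearby interior points cannot leave $C$. It is therefore a rigid motion. Yet it sends two points at distance $1$ to points at distance at most $1-c$. This contradiction proves (\ref{noshort}).

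{\it (v) The matching is an isometry.} By (ii) there is a pair of partners $x,x'$. By (iv) they have disjoint compact neighbourhoods $B,B'\subset X$, on each of which $\frac12d_X\le d\le d_X$. By (iii) and compactness, for small $s$ the set $\{z\in X:d(x,z)<s\}$ is a union of open sets $V\subset B$ and $V'\subset B'$.

No two points of $B$ are partners, so a partner of a point of $V$ lies in $V'$. The points of $V$ that have a partner are dense in $V$ by (ii). They are also closed in $V$, because $B'$ is compact. Hence every point of $V$ has a partner, and the same holds for $V'$. This defines a bi-Lipschitz bijection $\varphi:V\to V'$ that preserves $d$. Applying (\ref{noshort}) at each $z$ and at $\varphi(z)$, we see that $\varphi$ and its inverse preserve the lengths of curves. So $\varphi$ is a local isometry of $X$, and it is smooth by the Myers-Steenrod theorem.

{\it (vi) The contradiction.} Shrink $V$ to a connected coordinate patch, and let $V'=\varphi(V)$. Take smooth Lipschitz functions $F_i$ on $V$, with $F_1$ of compact support, and copy them to $V'$ by means of $\varphi$. They are $d$-Lipschitz on $V\cup V'$. They extend to $d$-Lipschitz functions on $X$, with $F_1$ extended by zero. Let $e=\pm1$ according as $\varphi$ preserves or reverses orientation. Then (\ref{identity}) becomes
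\begin{equation}
\int_VF_1\,dF_2\wedge\dots\wedge dF_{6-2k}\wedge\big[(d\eta)^k+e\,\varphi^*(d\eta)^k\big]=0 .
\end{equation}
The $F_i$ are arbitrary. The case $k=0$ gives $e=-1$, and the case $k=1$ then gives
\begin{equation}
\varphi^*d\eta=d\eta .
\end{equation}
An isometry that preserves $d\eta$ preserves its kernel, the Reeb direction, so $\varphi^*\eta=\pm\eta$. Since $\varphi$ reverses the orientation $\eta\wedge(d\eta)^2$, the sign is minus. Differentiating gives $\varphi^*d\eta=-d\eta$, which is impossible. This proves the claim.

\medskip
The last step is the K\"ahler counterpart of the mismatch of Killing spinors found in \cite{LSS}. The earlier steps show that it persists however the seam is resolved, so long as the Ricci curvature stays bounded below. In the solutions of Section 3, the minimum of the 7-brane tension density must accordingly tend to $-\infty$ as $\delta\to0$. Conversely, positive tension implies $w\ge w_*(X)>0$. By (\ref{planck}), the Planck mass then exceeds the Randall-Sundrum value by a fixed factor.

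The theorem concerns only the metric $g$. It therefore extends to the conformally K\"ahler vacua of \cite{CPV,GKP}, with three-form flux and holomorphically varying $\tau$. In those vacua the flux does not enter $\Ric(g)$, while the gradient of $\tau$ and positive tension 7-branes contribute non-negatively. Orbifold metrics, such as those of orientifolds with locally cancelled 7-brane charge, are covered directly. The more singular metrics of general F-theory models are covered whenever they can be approximated, in volume and uniformly on $C$, by smooth K\"ahler metrics with a common lower Ricci bound.

\section{Conclusions}

We have seen that ten-dimensional supersymmetry is compatible with the two-sided Randall-Sundrum geometry, to any desired accuracy. The throats and the D3-brane shells of \cite{DLS} can be kept as they are. Only the seam between them must be changed, from an isometric gluing to a holomorphic one. Its curvature is then supplied by BPS 7-branes. This bears out the suggestion of \cite{Tensions} in modified form, with the branes wrapping complex surfaces in a quadric. The same construction works for every regular Sasaki-Einstein space, and the Planck mass and graviton propagator approach their five-dimensional values with errors of order $\delta$.

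Ref.~\cite{DLS} left open whether its geometry arises in string theory. For conformally K\"ahler vacua with positive 7-brane tension and smooth or orbifold transverse metrics, the answer is that it cannot even be approached. The thin limit exists only if the tension density is allowed to become unboundedly negative. Our proof of this gives no numerical value for the general gap $w_*$, although the sharp value for the standard cap on $\CP^3$ is $w=3$. Finding the optimal constant over all topologies is an open packing problem. It also remains to be seen whether supersymmetric vacua that are not conformally K\"ahler obey a similar bound.

\end{document}
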